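# Necessary and Sufficient Conditions for Limit Theorems of the Kullback–Leibler Divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference based on an estimated Kullback–Leibler (KL) divergence requires the limit law of the estimation error. Sreekumar, Goldfeld, and Kato derived such laws, but their two-sample results assume an envelope for the estimated likelihood ratio and, under Gaussian smoothing, compact supports. We remove both restrictions. For general estimators, we replace the envelope by a necessary and sufficient condition. For Gaussian-smoothed empirical measures on $\mathbb R^d$, we characterize the populations for which the limit theorem holds in all four cases: one sample or two independent samples, under the null or the alternative. Finite $\chi^2$ mutual information is the exact condition for the one-sample null limit. It does not suffice for two samples, whereas finite Rényi information of any order above two does. Under the alternative, if the Rényi divergence of order $\alpha>2$ is finite, the exact moment threshold for two-sample asymptotic normality is $\max\{d,4\}(\alpha-1)/(\alpha-2)$. The endpoint is admissible if and only if $d\ne4$.

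## I. Introduction

KL divergence serves as a test statistic for goodness of fit, homogeneity, and differential privacy. Calibrating these tests requires a distributional limit for $\mathsf D(\mu_n\|\nu_n)-\mathsf D(\mu\|\nu)$, where $\mu_n,\nu_n$ estimate the populations $\mu,\nu$. With $n$ observations, one expects a Gaussian quadratic form at scale $n^{-1}$ under the null $\mu=\nu$, and a normal limit at scale $n^{-1/2}$ under the alternative.

Sreekumar, Goldfeld, and Kato [1, Theorem 2] obtained such limits by the functional delta method. Their two-sample statements require $d\mu_n/d\nu_n$ to lie below a deterministic function, which also enters the norm in which the estimators must converge. For Gaussian-smoothed empirical measures, they verify this when $\mu$ and $\nu$ are compactly supported [1, Proposition 2]. This excludes, for instance, Gaussian and Laplace populations.

We determine the full range of validity of these limit theorems. An exact decomposition shows that the second sample creates one additional error term, which comes from the region where $\nu_n$ is much smaller than $\nu$. Under Gaussian smoothing, the expectation of this term can be dominated by rare events. We therefore bound it in probability, from above and below, in terms of a deterministic *trimmed density*. This gives necessary and sufficient conditions on the populations (Theorem 2).

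The conditions can be evaluated. The two-sample null limit holds for every Gaussian population and every $\beta$-sub-Gaussian population with $\beta$ below the smoothing parameter. Yet it can fail when the one-sample limit holds (Proposition 1). Under the alternative we find the exact moment thresholds (Proposition 2). For a bounded likelihood ratio, they are $d$ with one sample and $\max\{d,4\}$ with two.

### A. Related Work

The role of $\chi^2$ mutual information for smoothed empirical measures was identified in [2], and one-sample null limits for total variation and $\chi^2$ divergence were derived in [3]. Block et al. [4] showed that, with smoothing parameter $\sigma$, this information is finite for $\beta$-sub-Gaussian laws when $\beta<\sigma$ and can be infinite when $\beta>\sigma$. We adapt their cube decomposition in Proposition 1(ii).

The closest work is [1], whose only converse for KL divergence concerns the expectation of the one-sample null statistic. The later deviation inequalities of Sreekumar and Kato [5, Theorem 1] also assume compact supports in the two-sample case. Two-sample limits under moment conditions are available for smoothed Wasserstein costs [6]. Efficient estimation of unsmoothed divergences between smooth densities is studied in [7]. Our condition (C) parallels the $j^{-2}$ threshold for plug-in entropy estimation on countable alphabets [8], where sufficient conditions for normality appear in [9].

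The radii defining our trimmed density are those used for the distance to a measure [10]. The last inequality in Lemma 2(i) is a standard channel resolvability bound; see [11].

### B. Organization

Section II fixes notation and tools. Section III treats general estimators, and Section IV treats smoothed empirical measures. Section V contains the proofs, and Section VI concludes.

## II. Background and Preliminaries

### A. Notation

Measurable spaces are countably generated, and random densities are jointly measurable. We write $\log_+=\max\{\log,0\}$, and $B(x,R)$ for a closed Euclidean ball. The density of $N(0,\sigma^2I_d)$ is $\varphi_\sigma$. For a number $\rho\ge0$, $\varphi_\sigma(\rho)$ is its value at radius $\rho$. The law of $X$ is $\beta$-sub-Gaussian if $\mathbb Ee^{u\cdot(X-\mathbb EX)}\le e^{\beta^2\|u\|^2/2}$ for all $u$. Normal laws may be degenerate. Positive constants $c,C$ can change between lines and depend on fixed parameters such as $d,\mu,\nu$.

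### B. KL Divergence

We write $\mathsf D$ for KL divergence, between measures or their densities. For $u,v\ge0$, with the usual conventions at zero, set
$$\Phi(u,v)=u\log\frac uv-u+v,\qquad \psi(u)=\Phi(u,1),\qquad J(u,v)=\frac{(u-v)^2}{u+v}.$$
Then $\mathsf D(p\|q)=\int\Phi(p,q)$, and
$$\tfrac12J(u,v)\le(\sqrt u-\sqrt v)^2\le\Phi(u,v),\qquad \psi(u)\le(u-1)^2.\tag{1}$$
The function $J$ is convex, and is $3$-Lipschitz in each argument.

### C. Probabilistic Tools

We use the following known results.

- The central limit theorem (CLT) holds for i.i.d. centered elements of a separable Hilbert space with finite second moment [12].
- (Chernoff [13]) A sum $T$ of independent $[0,1]$-valued variables satisfies $\mathbb P(T\le\mathbb ET/2)\le e^{-\mathbb ET/8}$.
- (Efron–Stein [13]) A square-integrable function $T$ of independent variables satisfies $\operatorname{Var}T\le\frac12\sum_i\mathbb E(T-T^{(i)})^2$, where $T^{(i)}$ has its $i$th argument resampled.
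- (Feige [14, Theorem 1]) Independent nonnegative $\xi_1,\dots,\xi_n$ with mean one satisfy $\mathbb P(\sum_i\xi_i<n+1)\ge1/13$.

The following elementary facts are proved in the Appendix.

**Lemma 1.**

(i) Suppose $T_n\xrightarrow{d}T$ and $T_n+R_n\xrightarrow{d}T'$, where $R_n\in[0,\infty]$ and $T,T'$ are real-valued. If $T,T'$ have the same law, or the same finite mean, then $R_n=o_{\mathbb P}(1)$.

(ii) Let $\eta$ be a probability measure and $0\le g\in L^1(\eta)$. If a jointly measurable $\xi\ge0$ satisfies $\mathbb P(\xi(x)\ge g(x))\ge c$ for all $x$, then $\mathbb P(\int\xi\,d\eta\ge\frac c2\int g\,d\eta)\ge\frac c2$.

(iii) If $\eta$ is $\sigma$-finite, $r_n\to\infty$, and $r_nw_n$ converges in distribution in $L^2(\eta)$, then $\int w_n^2(|w_n|\wedge1)\,d\eta=o_{\mathbb P}(r_n^{-2})$.

## III. Limit Distribution for KL Divergence

Let $\mathsf D(\mu\|\nu)<\infty$, $\lambda=d\mu/d\nu$, and $r_n\to\infty$. Consider random probability measures $\mu_n\ll\mu$ and $\nu_n\ll\nu$, with $U_n=d\mu_n/d\mu$ and $V_n=d\nu_n/d\nu$. For $\theta\in(0,1)$, define
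$$\Lambda_n(\theta)=\int\log_+\frac{\theta}{V_n}\,d\mu_n.\tag{2}$$
The one-sample case corresponds to $V_n=1$, for which $\Lambda_n(\theta)=0$.

**Theorem 1 (Limit distribution without an envelope).** The following hold for every $\theta\in(0,1)$.

(i) (Null) Let $\mu=\nu$ and $r_n(U_n-1,V_n-1)\xrightarrow{d}(B_1,B_2)$ in $L^2(\mu)\times L^2(\mu)$. Then
$$r_n^2\,\mathsf D(\mu_n\|\nu_n)=\frac{r_n^2}2\int(U_n-V_n)^2d\mu+r_n^2\Lambda_n(\theta)+o_{\mathbb P}(1).\tag{3}$$
This converges in distribution to $\frac12\int(B_1-B_2)^2d\mu$ if and only if $r_n^2\Lambda_n(\theta)=o_{\mathbb P}(1)$.

(ii) (Alternative) Let $S_n=\int\log\lambda\,d(\mu_n-\mu)-\int\lambda\,d(\nu_n-\nu)$, with all integrals finite almost surely. Suppose $r_nS_n\xrightarrow{d}S$ and $r_n\int(\psi(U_n)+\psi(V_n))\,d\mu=o_{\mathbb P}(1)$. Then
$$r_n\big(\mathsf D(\mu_n\|\nu_n)-\mathsf D(\mu\|\nu)\big)=r_nS_n+r_n\Lambda_n(\theta)+o_{\mathbb P}(1).\tag{4}$$
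This converges in distribution to $S$ if and only if $r_n\Lambda_n(\theta)=o_{\mathbb P}(1)$.

**Remark 1 (Envelopes).** Theorem 1 contains [1, Theorem 2]. Under the alternative, the assumptions there give convergence of $r_nS_n$ and $\int((U_n-1)^2+(V_n-1)^2)d\mu=O_{\mathbb P}(r_n^{-2})$. In both two-sample cases they also provide a function $g$ such that $\lambda U_n\le gV_n$ and $r_n(V_n-1)$ converges in distribution in $L^2(g\,d\nu)$. Lemma 1(iii) then gives $\Lambda_n(\theta)\le\int g\mathbf 1\{V_n<\theta\}d\nu=o_{\mathbb P}(r_n^{-2})$.

## IV. Limit Distribution Theory for Gaussian-Smoothed KL Divergence

Fix $\sigma>0$ and probability measures $\mu,\nu$ on $\mathbb R^d$. We first define the quantities in the main result.

**Empirical measures:** Let $(X_i,Y_i)$ be i.i.d. copies of a pair $(X,Y)$ with marginals $\mu,\nu$. The two coordinates may be dependent. Set
$$p=\mu*\varphi_\sigma,\quad q=\nu*\varphi_\sigma,\quad \hat p_n=\frac1n\sum_{i=1}^n\varphi_\sigma(\cdot-X_i),\quad \hat q_n=\frac1n\sum_{i=1}^n\varphi_\sigma(\cdot-Y_i).$$

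**Limit variables:** Let $(G_1,G_2)$ be a centered Gaussian process with the covariance of $(\varphi_\sigma(\cdot-X),\varphi_\sigma(\cdot-Y))$. The influence functions are
$$a=\varphi_\sigma*\log(p/q),\qquad b=\varphi_\sigma*(p/q).$$
When $\mathsf D(p\|q)<\infty$, they satisfy $\mathbb Ea(X)=\mathsf D(p\|q)$ and $\mathbb Eb(Y)=1$.

**Tail functionals:** With $Q_i=\sigma(i+[0,1)^d)$, define
$$I_\alpha(\mu)=\int\frac{\mathbb E[\varphi_\sigma(x-X)^\alpha]}{p(x)^{\alpha-1}}dx,\qquad \Sigma(s)=\sum_{i\in\mathbb Z^d}\mu(Q_i)\wedge s,$$
$$\tau_{\mu,\nu}(t)=\int\frac{p(x)}{q(x)}\,\mathbb E\big[\varphi_\sigma(x-Y)\mathbf 1\{\varphi_\sigma(x-Y)>tq(x)\}\big]dx.$$
Here $I_2(\mu)-1$ is the $\chi^2$ mutual information across the Gaussian channel, and $(\alpha-1)^{-1}\log I_\alpha(\mu)$ is a Rényi information of order $\alpha$. The function $\tau_{\mu,\nu}$ is nonincreasing and at most one.

**Trimmed density:** For $u,s\in(0,1)$, let $\rho_u(x)=\inf\{\rho\ge0:\nu(B(x,\rho))\ge u\}$ and
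$$q_s(x)=\int_s^1\varphi_\sigma(\rho_u(x))\,du,\qquad \ell_s=\log_+\frac{q}{2q_s},\qquad h_s=\varphi_\sigma*\ell_s.$$
Thus $q_s(x)$ is what remains of $q(x)$ after deleting the $\nu$-mass $s$ nearest to $x$. Equivalently, it is the minimum of $\nu'*\varphi_\sigma(x)$ over measures $\nu'\le\nu$ of mass $1-s$. The function $h_s$ is nondecreasing in $s$. Informally, $h_{1/n}(z)/n$ is the error caused by an observation $X_i=z$ that falls in a gap of the second sample.

We consider the following conditions as $s\downarrow0$:
$$\Sigma(s)=o(\sqrt s),\tag{C}$$
$$\tau_{\mu,\nu}(1/s)=o(\sqrt s),\tag{T}$$
$$\mathbb E[1\wedge h_s(X)]=o(s),\tag{G0}$$
$$\mathbb E[1\wedge\sqrt s\,h_s(X)]=o(s).\tag{G1}$$
Condition (C) says that the $j$th largest cube mass $\mu(Q_i)$ is $o(j^{-2})$.

### A. Characterization

**Theorem 2 (Exact conditions for Gaussian-smoothed KL divergence).** Suppose $\mathsf D(p\|q)<\infty$.

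(i) (One-sample null) If $I_2(\mu)<\infty$, then $n\mathsf D(\hat p_n\|p)\xrightarrow{d}\frac12\int G_1^2/p$. Otherwise the sequence is not tight.

(ii) (One-sample alternative) The sequence $\sqrt n(\mathsf D(\hat p_n\|q)-\mathsf D(p\|q))$ has a centered normal limit if and only if $a\in L^2(\mu)$ and (C) holds. The limit is then $N(0,\operatorname{Var}a(X))$.

(iii) (Two-sample null) Let $\mu=\nu$. If $I_2(\mu)<\infty$ and (G0) holds, then
$$n\mathsf D(\hat p_n\|\hat q_n)\xrightarrow{d}\frac12\int\frac{(G_1-G_2)^2}{p}.\tag{5}$$
Conversely, let $X,Y$ be independent. If $I_2(\mu)=\infty$, the sequence is not tight. If $I_2(\mu)<\infty$, then (5) implies (G0).

(iv) (Two-sample alternative) If $a\in L^2(\mu)$, $b\in L^2(\nu)$, and (C), (T), (G1) hold, then
$$\sqrt n\big(\mathsf D(\hat p_n\|\hat q_n)-\mathsf D(p\|q)\big)\xrightarrow{d}N\big(0,\operatorname{Var}(a(X)-b(Y))\big).\tag{6}$$
Conversely, if $X,Y$ are independent and the left side has any centered normal limit, then all five conditions hold.

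The sufficiency in Part (i) is [1, Proposition 2(i)], and the limit laws agree with those found there. The two-sample converses need some restriction on the coupling, since $X=Y$ makes the statistic zero.

**Remark 2 (Hellinger distance).** Under the null, the proof also gives $n\int(\sqrt{\hat p_n}-\sqrt{\hat q_n})^2\xrightarrow{d}\frac14\int(G_1-G_2)^2/p$ whenever $I_2(\mu)<\infty$. For independent samples this condition is necessary for tightness. This extends the sub-Gaussian range in [1, Proposition 7(iii)] from $\beta<\sigma/\sqrt6$ to $\beta<\sigma$.

### B. Sharp Thresholds

**Proposition 1 (Two-sample null).** Let $\mu=\nu$.

(i) If $I_\alpha(\mu)<\infty$ for some $\alpha>2$, then (5) holds.

(ii) This hypothesis holds if $\mu$ is compactly supported, Gaussian with any covariance, or $\beta$-sub-Gaussian with $\beta<\sigma$.

(iii) In every dimension there is a $\mu$ with $I_2(\mu)<\infty$ for which $n\mathsf D(\hat p_n\|\hat q_n)$ is not tight under independent sampling.

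By Theorem 2(iii) and the example of [4], the sub-Gaussian range cannot include any $\beta>\sigma$.

**Proposition 2 (Alternative).**

(i) (One sample) If $\mathbb E\|X\|^d<\infty$, then (C) holds. For each $0<m<d$, there are $\mu\ne\nu$ with finite $m$th moments and bounded $p/q$ for which the one-sample limit theorem fails.

(ii) (Two samples) Let $\alpha\in(2,\infty]$ and $\omega=(\alpha-2)/(\alpha-1)$, with $\omega=1$ if $\alpha=\infty$. If $p/q\in L^\alpha(q)$ and $\mathbb E\|X\|^m<\infty$, then (6) holds provided that
$$m\omega\ge\max\{d,4\}\quad\text{when }d\ne4,\qquad m\omega>4\quad\text{when }d=4.\tag{7}$$
For each $m>0$ violating (7), there are $\mu\neq\nu$ with finite $m$th moments and $p/q\in L^\alpha(q)$ for which (6) fails under independent sampling.

(iii) (Light tails) If $\mu$ has all moments and $b\in L^\alpha(\nu)$ for some $\alpha>2$, then (6) holds.

**Remark 3 (Examples).** For Gaussian $\mu,\nu$, the function $b$ is the exponential of a quadratic polynomial. Hence $b\in L^2(\nu)$ implies $b\in L^\alpha(\nu)$ for some $\alpha>2$. With independent Gaussian samples, (6) therefore holds exactly when its variance is finite. Also, the output laws of an $\epsilon$-differentially private mechanism on adjacent databases satisfy $p/q\le e^\epsilon$. Part (ii) thus covers the Laplace mechanism, whose output is unbounded.

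## V. Proofs

### A. Proof of Theorem 1

With $\bar v=v\vee\theta$, we have
$$\Phi(u,v)=u\log_+(\theta/v)+\Psi(u,v),\qquad \Psi(u,v):=\Phi(u,\bar v)-(\theta-v)_+.\tag{8}$$
Young's inequality $uy\le\psi(u)+e^y-1$, with $y=-\log\bar v$, gives
$$\Phi(u,\bar v)=\psi(u)-u\log\bar v+\bar v-1\le2\psi(u)+(\bar v-1)^2/\bar v.$$
By (1), the last term is at most $2(1+1/\theta)\psi(\bar v)\le2(1+1/\theta)\psi(v)$. Also $(\theta-v)_+\le\psi(v)/\psi(\theta)$. Hence
$$|\Psi(u,v)|\le C\big(\psi(u)+\psi(v)\big).\tag{9}$$
Put $w=|u-1|+|v-1|$. Taylor's theorem near $(1,1)$, together with (1) and (9) elsewhere, yields
$$\big|\Psi(u,v)-\tfrac12(u-v)^2\big|+\big|(\sqrt u-\sqrt v)^2-\tfrac14(u-v)^2\big|\le Cw^2(w\wedge1).\tag{10}$$

**Part (i):** Here $\mathsf D(\mu_n\|\nu_n)=\int\Phi(U_n,V_n)d\mu$. Thus (3) follows from (8), (10), and Lemma 1(iii). The equivalence follows from Slutsky's theorem and Lemma 1(i).

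**Part (ii):** Since $d\mu_n/d\nu=\lambda U_n$, splitting the logarithm gives the exact identity
$$\mathsf D(\mu_n\|\nu_n)-\mathsf D(\mu\|\nu)=S_n+\int\Phi(U_n,V_n)\,d\mu.\tag{11}$$
Now (8) and (9) give (4), and the equivalence follows as before. ∎

### B. Estimates for Smoothed Empirical Measures

By rescaling, we take $\sigma=1$ from now on, so that $\varphi:=\varphi_1\le1$. We apply Section III to the smoothed measures, so that
$$\lambda=p/q,\qquad U_n=\hat p_n/p,\qquad V_n=\hat q_n/q.$$
Any probability measure $\eta$ with $\eta(B(0,R))\ge1/2$ satisfies
$$0\le-\log(\eta*\varphi)(x)\le C_{R,d}(1+\|x\|^2).\tag{12}$$

Let $Z\sim N(0,I_d)$ be independent of $X$, and set $W=X+Z$ and $M=\varphi(Z)/p(W)$. Then
$$\tau_{\mu,\mu}(t)=\mathbb P(M>t),\qquad I_\alpha(\mu)=\mathbb EM^{\alpha-1},\qquad \mathbb Eh_s(X)=\mathbb E\ell_s(W).\tag{13}$$
For compactly supported $\mu$, we have $M\le Ce^{C\|Z\|}$, so $I_\alpha(\mu)<\infty$ for every $\alpha\geq2$. Finally, $\rho_u(x)$ is $1$-Lipschitz in $x$, and as a function of $u$ it is the quantile function of $\|x-Y\|$.

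**Lemma 2 (Tail estimates).**

(i) We have
$$\frac{\tau_{\mu,\nu}(2n)}6\le\mathbb E\int J(1,V_n)p\le2\,\mathbb E\int\psi(V_n)p\le2\int_0^\infty\frac{\tau_{\mu,\nu}(t)}{n+t}dt.\tag{14}$$
Each of the two middle terms is $o(n^{-1/2})$ if and only if (T) holds. The same statements hold with $U_n$ and $\tau_{\mu,\mu}$ in place of $V_n$ and $\tau_{\mu,\nu}$.

(ii) Condition (C) is equivalent to $\tau_{\mu,\mu}(1/s)=o(\sqrt s)$.

(iii) Let $s\le1/4$. If $\ell_s(x)>0$, then
$$q(x)<2\big(q(x)-q_s(x)\big)\le2s,\qquad \ell_s(x)\le\tfrac12\rho_{2s}(x)^2\le C(1+\|x\|^2).$$
Moreover, $\mathbb P(\ell_s(W)>0)\le4\tau_{\mu,\nu}(1/(4s))$.

*Proof.* **Part (i):** Fix $x$, and write $V=V_n(x)$ as the average of $L_i=\varphi(x-Y_i)/q(x)$. Since $J(1,v)\ge v/6$ for $v\ge2$, symmetry gives
$$6\,\mathbb EJ(1,V)\ge\mathbb E[L_1\mathbf 1\{V\ge2\}]\ge\mathbb E[L_1\mathbf 1\{L_1>2n\}].$$
By symmetry and Jensen's inequality conditional on $L_1$,
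$$\mathbb E\psi(V)=\mathbb E[L_1\log V]\le\mathbb E[L_1\log(1+L_1/n)]=\int_0^\infty\frac{\mathbb E[L_1\mathbf 1\{L_1>t\}]}{n+t}dt.$$
Integrating against $p$ and using (1) proves (14). Under (T), its right side is $o(n^{-1/2})$, by the substitution $t=ny$ and dominated convergence. The converse follows from the first inequality and monotonicity of $\tau_{\mu,\nu}$.

**Part (ii):** Let $m_i=\mu(Q_i)$ and $\bar m_i=\max_jm_je^{-\|i-j\|}$. Gaussian decay gives $p\le C\bar m_i$ on $Q_i$. Call $j$ a *peak* if $\bar m_j=m_j$, and put $\Sigma^*(s)=\sum_{j\text{ peak}}m_j\wedge s$.

By the triangle inequality, any index attaining $\bar m_i$ is a peak. Since $\tau_{\mu,\mu}(1/s)\le\mathbb P(p(W)<s)\le\int(p\wedge s)$, we obtain
$$\tau_{\mu,\mu}(1/s)+\Sigma(s)\le C\sum_i\bar m_i\wedge s\le C\sum_{k\in\mathbb Z^d}e^{-\|k\|}\,\Sigma^*(se^{\|k\|}).$$
If $\Sigma^*(s)=o(\sqrt s)$, then $\Sigma^*(s)\le C\sqrt s$ for all $s>0$, and dominated convergence makes the right side $o(\sqrt s)$.

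It remains to show that either condition implies $\Sigma^*(s)=o(\sqrt s)$. For (C), this follows from $\Sigma^*\le\Sigma$. For the other, let $j$ be a peak. The event $\{X,W\in Q_j\}$ has probability at least $cm_j$, and on it $M>c/m_j$. Thus
$$\sum_{j\text{ peak}}m_j\mathbf 1\{m_j\le u\}\le C\tau_{\mu,\mu}(c/u).$$
Multiplying by $s/u^2$ and integrating over $u>s$ gives $\Sigma^*(s)\le Cs\int_0^{c/s}\tau_{\mu,\mu}(t)dt=o(\sqrt s)$.

**Part (iii):** If $q_s<q/2$ at $x$, then $q<2(q-q_s)\le2s\varphi(0)$. Combining this with $q_s\ge s\varphi(\rho_{2s})$ and $\rho_{2s}(x)\le\|x\|+\rho_{1/2}(0)$ proves the pointwise bounds. At such an $x$,
$$\frac12<\int_0^s\frac{\varphi(\rho_u(x))}{q(x)}du\le\frac14+\mathbb E\big[L_1\mathbf 1\{L_1>1/(4s)\}\big].$$
Integration against $p$ proves the last claim. ∎

The next lemma is the main step. Set $q_1=0$, $h_1=\infty$, and
$$\Gamma(s,t)=\mathbb E\Big[1\wedge\frac{h_s(X)}t\Big],\qquad \kappa_n(z)=\int\varphi(x-z)\log_+\frac{\varphi(x-z)}{nq(x)}\,dx.$$

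**Lemma 3 (Two-sided bound for $\Lambda_n$).** Let $n\ge5$ and $t\ge1$.

(i) For every coupling of $X,Y$, with $C$ depending only on $d$,
$$\mathbb E\Big[1\wedge\frac{n\Lambda_n(1/8)}t\Big]\le n\mathbb P(\kappa_n(X)>t)+Cn\sum_{k=1}^ne^{-k/32}\,\Gamma(k/n,t).\tag{15}$$

(ii) If $X,Y$ are independent, then for a universal $c>0$,
$$\mathbb E\Big[1\wedge\frac{n\Lambda_n(3/4)}t\Big]\ge c\big(1\wedge n\Gamma(1/n,t)\big).\tag{16}$$

*Proof.* Both parts use $n\Lambda_n(\theta)=\sum_i\big(\varphi*\log_+(\theta q/\hat q_n)\big)(X_i)$.

**Part (i):** Let
$$\bar q=\frac1n\sum_{i=2}^n\varphi(\cdot-Y_i)\le\hat q_n,\qquad \bar\ell=\log_+\frac q{8\bar q},\qquad \bar h=\varphi*\bar\ell.$$
These functions are independent of $X_1$. By subadditivity and exchangeability, the left side of (15) is at most $n\mathbb E[1\wedge(\bar h(X_1)/t)]$. It suffices to prove, for fixed $z$ with $\kappa_n(z)\le t$, that
$$\mathbb E\Big[1\wedge\frac{\bar h(z)}t\Big]\le C\sum_{k=1}^ne^{-k/32}\Big(1\wedge\frac{h_{k/n}(z)}t\Big).\tag{17}$$

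For $s<1$, the variables $\varphi(x-Y_i)\wedge\varphi(\rho_s(x))$ have mean $s\varphi(\rho_s(x))+q_s(x)$. Chernoff's inequality therefore gives
$$\mathbb P\big(\bar q(x)<q_s(x)/4\big)\le e^{-(n-1)s/8}\le e^{-ns/16}.$$
Let $K(x)\le n$ be the least $k\ge1$ with $\bar q(x)\ge q_{k/n}(x)/4$. Then
$$\mathbb P(K(x)>k)\le e^{-k/16},\qquad \bar\ell(x)\le\ell_{K(x)/n}(x).\tag{18}$$

Let $j+1$ be the least $k\geq1$ with $h_{k/n}(z)>t$. The $(j+1)$st term of the sum in (17) is then $e^{-(j+1)/32}$. In particular, (17) is trivial if $j=0$. Suppose $j\ge1$ and put $s=j/n$, so that $h_s(z)\le t$. By (18),
$$\mathbb E\int\varphi(x-z)\bar\ell(x)\mathbf 1\{K(x)\le j\}dx\le\sum_{k=1}^je^{-(k-1)/16}h_{k/n}(z).\tag{19}$$

To treat $K(x)>j$, let $\mathcal E$ be the event that some $Y_i$ with $i\ge2$ lies in $B(z,\rho_s(z))$. Then $\mathbb P(\mathcal E^c)\le(1-s)^{n-1}\le e^{-j/2}$. We claim that on $\mathcal E$, whenever $K(x)=k>j$,
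$$\bar\ell(x)\le2\ell_s(x)+2\log(4k)+5\|x-z\|^2+\log_+\frac{\varphi(x-z)}{nq(x)}.\tag{20}$$

If $q_{k/n}(x)\ge q_s(x)/2$, then (18) gives $\bar\ell(x)\le\ell_s(x)+\log2$, which suffices. Otherwise,
$$q_s(x)<2\big(q_s(x)-q_{k/n}(x)\big)\le\frac{2k}n\varphi(\rho_s(x)).$$
Writing $y=\log(nq(x)/\varphi(0))$, we deduce $\rho_s(x)^2\le2\ell_s(x)+2\log(4k)-2y$. On $\mathcal E$, some $Y_i$ with $i\ge2$ is within $\rho_s(x)+2\|x-z\|$ of $x$. Hence
$$\log\frac{q(x)}{\bar q(x)}\le y+\rho_s(x)^2+4\|x-z\|^2\le2\ell_s(x)+2\log(4k)+4\|x-z\|^2-y.$$
Since $-y=\log\frac{\varphi(x-z)}{nq(x)}+\frac12\|x-z\|^2$, this proves (20).

By (18) and (20),
$$\begin{aligned}\mathbb E\Big[\mathbf 1_{\mathcal E}\int\varphi(x-z)\bar\ell(x)\mathbf 1\{K(x)>j\}dx\Big]&\le(3t+5d)e^{-j/16}+2\sum_{k>j}\log(4k)e^{-(k-1)/16}\\&\le Cte^{-j/32}.\end{aligned}$$
Divide this bound and (19) by $t$, and add $\mathbb P(\mathcal E^c)$. The result is (17).

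**Part (ii):** Fix $x$. The distances $\|x-Y_i\|$ have the joint law of $\rho_{\xi_i}(x)$, with $\xi_i$ i.i.d. uniform on $(0,1)$. All $\xi_i$ exceed $1/n$ with probability at least $1/4$. Conditional on this event, $\hat q_n(x)$ has mean $q_{1/n}(x)/(1-1/n)\le\frac54q_{1/n}(x)$. Markov's inequality gives
$$\mathbb P\big(\hat q_n(x)\le\tfrac32q_{1/n}(x)\big)\ge1/24.$$
On the latter event, $\log_+(3q/(4\hat q_n))\ge\ell_{1/n}$ at $x$.

Let $\check h=\varphi*\log_+(3q/(4\hat q_n))$. Since $h_{1/n}$ is finite by Lemma 2(iii), Lemma 1(ii) yields $\mathbb P(\check h(z)\ge h_{1/n}(z)/48)\ge1/48$ for every $z$. A second application shows that
$$\Xi:=\int\Big(1\wedge\frac{\check h}t\Big)d\mu\ge\frac{\Gamma(1/n,t)}{48\cdot96}$$
with probability at least $1/96$.

Given the $Y_i$, the variables $\check h(X_i)$ are i.i.d. Using $\frac12(1\wedge y)\le1-e^{-y}\le1\wedge y$, we get
$$\mathbb E\Big[1\wedge\sum_i\frac{\check h(X_i)}t\,\Big|\,Y_1,\dots,Y_n\Big]\ge1-(1-\Xi/2)^n\ge\tfrac14(1\wedge n\Xi).$$
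Taking expectations proves (16). ∎

### C. Proof of Theorem 2

In the one-sample cases, read $\hat q_n=q$, $V_n=1$, and $G_2=0$, and omit the terms $b(Y_i)-1$.

**Parts (i) and (iii):** Suppose $I_2(\mu)=\infty$, with $X,Y$ independent. On any ball $A$, the density $p$ is bounded below, so the CLT applies in $L^2(p\mathbf 1_A)\times L^2(p\mathbf 1_A)$. By (1), (10), and Lemma 1(iii),
$$n\mathsf D(\hat p_n\|\hat q_n)\ge n\int_A(\sqrt{\hat p_n}-\sqrt{\hat q_n})^2\xrightarrow{d}T_A:=\frac14\int_A\frac{(G_1-G_2)^2}p.$$
Gaussianity gives $\mathbb ET_A^2\le3(\mathbb ET_A)^2$. By the Paley–Zygmund inequality, $\mathbb P(T_A>\mathbb ET_A/2)\ge1/12$ whenever $\mathbb ET_A>0$. Since $\mathbb ET_A\to\infty$ as $A\uparrow\mathbb R^d$, the statistic is not tight.

Now suppose $I_2(\mu)<\infty$. The CLT gives $\sqrt n(U_n-1,V_n-1)\xrightarrow{d}(G_1/p,G_2/p)$ in $L^2(p)\times L^2(p)$. Theorem 1(i) proves Part (i), and (10) proves Remark 2. For any fixed $\theta$, (5) is equivalent to $n\Lambda_n(\theta)=o_{\mathbb P}(1)$.

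Assume (G0), and take $t=1$ in (15). We have $n\Gamma(k/n,1)\le Ck$, and this quantity tends to zero for each fixed $k$. The second term therefore vanishes by dominated convergence. For the first term, (13) gives
$$n\mathbb P(\kappa_n(X)>1)\le n\mathbb E\log_+(M/n)\le\mathbb E[M\mathbf 1\{M>n\}]\to0.$$
Thus (5) holds. Conversely, under independence, (5) and (16) imply $n\Gamma(1/n,1)\to0$. Monotonicity of $h_s$ gives (G0).

**Parts (ii) and (iv), sufficiency:** Write $\mathsf D=\mathsf D(p\|q)$. Identity (11) becomes
$$T_n:=\sqrt n\big(\mathsf D(\hat p_n\|\hat q_n)-\mathsf D\big)=\frac1{\sqrt n}\sum_i\big[(a(X_i)-\mathsf D)-(b(Y_i)-1)\big]+\sqrt n\int\Phi(U_n,V_n)p.\tag{21}$$
The CLT and Lemma 2(i),(ii) verify the hypotheses of Theorem 1(ii). This settles the one-sample case.

For two samples, take $t=\sqrt n$ in (15). Since $\Gamma(k/n,\sqrt n)\le\Gamma(k/n,\sqrt{n/k})$, the second term vanishes by (G1) and dominated convergence. For the first term, note that
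$$\kappa_n(X)\le\mathbb E[\log_+(M/n)\mid X]+a^*(X),\qquad a^*:=\varphi*\log_+\lambda.$$
By Lemma 2(ii),
$$\mathbb E\log_+(M/n)=\int_n^\infty\tau_{\mu,\mu}(t)\frac{dt}t=o(n^{-1/2}).$$
Also $a^*\in L^2(\mu)$, because $\int(a^*-a)^2d\mu\le\int q\lambda\log_+^2(1/\lambda)\le1$. Hence each of the two summands exceeds $\sqrt n/2$ with probability $o(1/n)$. We conclude that $\sqrt n\Lambda_n(1/8)=o_{\mathbb P}(1)$, which gives (6).

**Parts (ii) and (iv), necessity:** Let $X,Y$ be independent, and suppose $T_n$ has a centered normal limit.

*Step 1: $a\in L^2(\mu)$.* Fix a ball $A$ with $\mu(A)>0$. Put $\mu_A=\mu(\cdot\mid A)$ and $\mathcal I=\{i\le n:X_i\in A\}$. Let $\mathcal G_n$ be generated by $\mathcal I$, the $X_i$ with $i\le n$ outside $\mathcal I$, and $Y_1,\dots,Y_n$. Given $\mathcal G_n$, the remaining observations are i.i.d. with law $\mu_A$.

Set $\tilde p_n=\mathbb E[\hat p_n\mid\mathcal G_n]$ and $a_n=\varphi*\log(\tilde p_n/\hat q_n)$. Then
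$$\mathsf D(\hat p_n\|\hat q_n)=\mathsf D(\tilde p_n\|\hat q_n)+\frac1n\sum_{i\in\mathcal I}\Big(a_n(X_i)-\int a_n\,d\mu_A\Big)+\mathsf D(\hat p_n\|\tilde p_n).$$
By (1), the last term is at most $\int(\hat p_n-\tilde p_n)^2/\tilde p_n$. Since $\tilde p_n\ge(|\mathcal I|/n)\,\mu_A*\varphi$, its conditional mean is at most $I_2(\mu_A)/n=O(1/n)$.

The mixing measures of $\tilde p_n$ and $\hat q_n$ converge weakly to $\mu$ and $\nu$ almost surely. By (12) and dominated convergence, $\sup_A|a_n-a|\to0$ almost surely. Bounding the conditional variance of the error made by replacing $a_n$ with $a$, we obtain
$$T_n=\tilde T_n+\frac1{\sqrt n}\sum_{i\in\mathcal I}\Big(a(X_i)-\int a\,d\mu_A\Big)+o_{\mathbb P}(1),$$
where $\tilde T_n$ is $\mathcal G_n$-measurable.

The conditional law of the middle term converges to $N(0,v_A^2)$, with $v_A^2=\mu(A)\operatorname{Var}_{\mu_A}a$. If $v_A>0$, the convergence is uniform over intervals, so
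$$\limsup_n\mathbb P(|T_n|\le y)\le(y+1)/v_A\qquad(y>0).$$
If $a\notin L^2(\mu)$, then $v_A\to\infty$ as $A\uparrow\mathbb R^d$, which contradicts tightness.

*Step 2: $b\in L^2(\nu)$, for two samples.* By Step 1 and (21), $n^{-1/2}\sum_i(1-b(Y_i))$ is bounded above in probability. For large $R$, let $A=\{b\le R\}$. Let $\tilde b$ equal $b$ off $A$ and $\mathbb E[b(Y)\mid Y\in A]$ on $A$. Feige's inequality gives $\mathbb P(\sum_i\tilde b(Y_i)<n+1)\ge1/13$.

Condition on which $Y_i$ lie in $A$ and on the values of the others. This determines $\sum_i\tilde b(Y_i)$, while $n^{-1/2}\sum_i(\tilde b-b)(Y_i)$ converges conditionally to $N(0,v_R^2)$, with $v_R^2=\int(b-\tilde b)^2d\nu$. If $b\notin L^2(\nu)$, then $v_R\to\infty$, and so
$$\liminf_n\mathbb P\Big(n^{-1/2}\sum_i(1-b(Y_i))>y\Big)\ge\frac1{26}\qquad\text{for every }y.$$
This is a contradiction.

*Step 3: (C), (T), and (G1).* The linear term in (21) now has a centered normal limit. By Lemma 1(i) and (1),
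$$R_n:=\sqrt n\int J(U_n,V_n)p=o_{\mathbb P}(1).$$
Resampling $X_i$ changes $R_n$ by at most $6/\sqrt n$. Replacing $Y_i$ by $Y_i'$ changes it by at most $3(b(Y_i)+b(Y_i'))/\sqrt n$. By Efron–Stein, $\operatorname{Var}R_n$ is bounded. A tight sequence with bounded variances is bounded in $L^2$, so $\mathbb ER_n\to0$.

At each $x$, the variables $U_n,V_n$ are independent with mean one. Jensen's inequality gives
$$\mathbb EJ(U_n,V_n)\ge\mathbb EJ(U_n,1)\vee\mathbb EJ(1,V_n).$$
Lemma 2(i),(ii) now yields (C) and, for two samples, (T). In that case Theorem 1(ii) applies and gives $\sqrt n\Lambda_n(3/4)=o_{\mathbb P}(1)$. By (16), $n\Gamma(1/n,\sqrt n)\to0$. Monotonicity of $\sqrt s\,h_s$ gives (G1). ∎

### D. Proof of Proposition 1

Here and in the next subsection, let $F(R)=\mathbb P(\|W\|>R)$ and $\zeta=1-1/\alpha>1/2$. If $W$ has all moments, Lemma 2(iii) and Hölder's inequality give
$$\mathbb Eh_s(X)\le C_\epsilon\,\tau_{\mu,\nu}(1/(4s))^{1-\epsilon}\qquad(0<\epsilon<1,\ s\le1/4).\tag{22}$$

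**Part (i):** The density of $(X,W)$ relative to the product of its marginals has $L^\alpha$ norm $I_\alpha(\mu)^{1/\alpha}$. For large $R$, we have $\mathbb P(\|X\|>3R/2)\le2F(R)$. Hölder's inequality therefore gives
$$\begin{aligned}F(2R)&\le\mathbb P(\|X\|>3R/2,\ \|W\|>R)+\mathbb P(\|Z\|>R/2)\\&\le CF(R)^{2\zeta}+\mathbb P(\|Z\|>R/2).\end{aligned}$$
Since $2\zeta>1$ and $F(R)\to0$, for each $k$ we get $(2R)^kF(2R)\le\frac12R^kF(R)+1$ for all large $R$. Thus $W$ has all moments.

By (13), $I_2(\mu)<\infty$ and $\tau_{\mu,\mu}(t)\le I_\alpha(\mu)t^{1-\alpha}$. Now (22) gives (G0), and Theorem 2(iii) applies.

**Part (ii):** Compact support was treated after (13). Let $\mu$ be Gaussian with covariance eigenvalues $\beta_j^2$. Factoring the difference of squares in each principal direction gives
$$\log M=\text{const}+\sum_j\frac{\beta_j}{\sqrt{1+\beta_j^2}}\,\xi_j\xi_j'$$
in law, with $\xi_j,\xi_j'$ independent standard normals. Since $\mathbb Ee^{t\xi_j\xi_j'}<\infty$ for $|t|<1$, the claim follows.

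In the sub-Gaussian case, assume $\mathbb EX=0$ and $0<\beta<1$. For cubes of positive mass, let $z_i=\mathbb E[X\mid X\in Q_i]$. Jensen's inequality gives $p(x)\ge c\varphi(x)$ and $p(x)\ge c\mu(Q_i)\varphi(x-z_i)$. Thus, on $\{X\in Q_i\}$,
$$M\le Ce^{Z\cdot X+\|X\|^2/2},\qquad M\le C\mu(Q_i)^{-1}e^{Z\cdot(X-z_i)}.$$
Let $\epsilon\in(0,1)$ and $\eta=\alpha-2+\epsilon$. Multiply the $\eta$th power of the first bound by the $(1-\epsilon)$th power of the second. Taking expectations yields
$$I_\alpha(\mu)\le C\sum_i\mu(Q_i)^\epsilon\exp\big(\tfrac12(\eta+\eta^2)\|z_i\|^2+C\|z_i\|\big).$$
Sub-Gaussianity gives $\mu(Q_i)\le\exp(-(\|z_i\|-\sqrt d)_+^2/(2\beta^2))$. The series therefore converges if $\eta+\eta^2<\epsilon/\beta^2$. To arrange this, choose $\epsilon$ with $1+\epsilon<\beta^{-2}$, and then $\alpha>2$ close to $2$.

**Part (iii):** It suffices to take $d=1$, since embedding in a coordinate axis changes neither $I_2$ nor the statistic. Let $\mu=\sum_{k\ge0}w_k\delta_{z_k}$, where $z_0=0$, $w_0$ normalizes the mass, and
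$$\Delta_k=e^{k^2},\qquad z_k=z_{k-1}+\Delta_k,\qquad w_k=w_{k-1}e^{-\Delta_k^2/2-k\Delta_k}.$$
The components $g_k=w_k\varphi(\cdot-z_k)$ satisfy $g_k(x)/g_{k-1}(x)=e^{\Delta_k(x-z_k-k)}$. Hence
$$I_2(\mu)=\sum_k\int\varphi(x-z_k)\frac{g_k(x)}{p(x)}dx\le1+\sum_{k\ge1}\mathbb E\big[1\wedge e^{\Delta_k(Z-k)}\big]\le1+\sum_{k\ge1}\mathbb Ee^{Z-k}<\infty.$$

Put $s_k=\sum_{j\ge k}w_j\le2w_k$. For $x\ge z_k+k+1$,
$$q_{s_k}(x)\le\sum_{j<k}g_j(x)\le kg_{k-1}(x)\le ke^{-\Delta_k}q(x).$$
Consequently,
$$t_k:=h_{s_k}(z_k)\ge(\Delta_k-\log(2k))\,\mathbb P(Z>k+1)\to\infty.$$
With $n_k=\lfloor1/s_k\rfloor$, we have $n_k\Gamma(1/n_k,t_k)\ge n_kw_k\ge1/4$. By (16), $n\Lambda_n(3/4)$ is not tight. By (3), neither is $n\mathsf D(\hat p_n\|\hat q_n)$. ∎

### E. Proof of Proposition 2

**Part (i), sufficiency:** For $R\ge1$, we have $\Sigma(s)\le CR^ds+\mathbb P(\|X\|>R)$, and the last term is $o(R^{-d})$. Take $R=\epsilon s^{-1/(2d)}$, let $s\downarrow0$, and then let $\epsilon\downarrow0$.

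**Part (ii), sufficiency:** Since $\lambda\in L^2(q)$, the divergence is finite, and Jensen's inequality gives
$$\mathbb Ea(X)^2\le\int q\lambda\log^2\lambda<\infty,\qquad \mathbb Eb(Y)^2\le\int q\lambda^2<\infty.$$
As $m\ge d$, Part (i) gives (C).

For $s\le1/4$, define $E_1=\{q\le2s\}$ and $E_\Delta=\{\ell_s>0,\ \rho_{2s}>\Delta\}$ for $\Delta=2,4,8,\dots$. Since $\varphi\le1$, we have $\tau_{\mu,\nu}(1/s)\le\mathbb P(W\in E_1)$. By Lemma 2(iii), $\ell_s\le2\sum_\Delta\Delta^2\mathbf 1_{E_\Delta}$. Both (T) and (G1) will therefore follow from
$$\sum_{\Delta=1,2,4,\dots}\Delta^2\,\mathbb P(W\in E_\Delta)=o(\sqrt s).\tag{23}$$

We first show that $\int_{E_\Delta\cap B(0,R)}q\le Cs(R/\Delta)^d$ for $R\ge\Delta$. This is clear for $\Delta=1$. Otherwise, cover $E_\Delta\cap B(0,R)$ by at most $C(R/\Delta)^d$ balls $B(x_i,\Delta/2)$ with $x_i\in E_\Delta$. Each center satisfies $\nu(B(x_i,\Delta))<2s$. For $x\in B(x_i,\Delta/2)$,
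$$q(x)-q_s(x)=\int_0^s\varphi(\rho_u(x))du\le\int_{B(x_i,\Delta)}\varphi(x-y)\,d\nu(y)+s\varphi(\Delta/2).$$
The right side integrates to at most $Cs$ over this ball. Since $q\le2(q-q_s)$ on $E_\Delta$, the claim follows. Hölder's inequality now gives
$$\mathbb P(W\in E_\Delta)\le F(R)+Cs^\zeta(R/\Delta)^{d\zeta}\qquad(R\ge\Delta).\tag{24}$$

Fix $\epsilon\in(0,1)$, and put $\Delta_*=\epsilon s^{-\zeta/m}$ and $\eta=md\zeta/(m+d\zeta)$. For large $R$, the moment assumption gives $F(R)\le(\epsilon/R)^m=s^\zeta(\Delta_*/R)^m$. Let $s$ be small.

For $\Delta\le\Delta_*$, use (24) with $R=\Delta(\Delta_*/\Delta)^{m/(m+d\zeta)}$, which tends to infinity uniformly in $\Delta$. For $\Delta>\Delta_*$, use $E_\Delta\subset\{\|x\|>\Delta/2\}$, which follows from $\rho_{2s}(x)\le\|x\|+\rho_{1/2}(0)$. With $C$ independent of $\epsilon$, we obtain
$$\mathbb P(W\in E_\Delta)\le Cs^\zeta\begin{cases}(\Delta_*/\Delta)^\eta,&\Delta\le\Delta_*,\\(\Delta_*/\Delta)^m,&\Delta>\Delta_*.\end{cases}$$
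As $m>2$, the sum in (23) is at most $Cs^\zeta\Delta_*^{\eta\vee2}\le C\epsilon^2s^{e_1\wedge e_2}$, with an extra factor $\log(1/s)$ if $\eta=2$. Here
$$e_1=\zeta(1-2/m),\qquad e_2=\zeta(1-\eta/m)=(1/\zeta+d/m)^{-1}.$$
Since $\omega=2-1/\zeta$, we have $e_1\ge1/2$ exactly when $m\omega\ge4$, and $e_2\ge1/2$ exactly when $m\omega\ge d$. If $\eta=2$, then $e_1=e_2$. This common value exceeds $1/2$ unless $m\omega=d=4$, which (7) excludes, so the logarithm is absorbed. Letting $\epsilon\downarrow0$ proves (23).

**Parts (i) and (ii), sharpness:** A *block* has parameters $R\in\{4,4^2,\dots\}$, $\Delta\in[1,R]$, and $\epsilon>0$. It consists of the $\lceil R/\Delta\rceil^d$ points of the grid of spacing $\Delta$ in $[2R,3R)^d$ that starts at $(2R,\dots,2R)$. Each point receives
$$\mu\text{-mass}\quad\epsilon R^{-m}(\Delta/R)^d,\qquad \nu\text{-mass}\quad s:=\epsilon R^{-m/\zeta}(\Delta/R)^d.$$
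The total $\mu$-mass $w$ of the block satisfies $s\le\epsilon R^{-m}\le w\le2^d\epsilon R^{-m}$.

Take blocks with distinct $R$ and $\sum\epsilon\le2^{-d-1}$. Divide the remaining mass between $0$ and $(1,0,\dots,0)$, in ratio $1:2$ for $\mu$ and $2:1$ for $\nu$. Then $\mu\ne\nu$.

Each block contributes $O(\epsilon)$ to both $m$th moments and, for finite $\alpha$, to $\int(d\mu/d\nu)^\alpha d\nu$. If $\alpha=\infty$, then $d\mu/d\nu\le4$. By Jensen's inequality, $p/q\in L^\alpha(q)$ in either case. By Theorem 2, it remains to violate a necessary condition.

Every atom outside a block is at distance at least $R$ from it. For $x$ within distance one of a block point $z$,
$$s\varphi(1)\le q(x)\le Cs+\varphi(R-1),\qquad q_s(x)\le\varphi(\Delta-1).\tag{25}$$
In each case below we use only sufficiently large $k$.

*Case 1: $m\omega<d$.* Take $R=4^k$, $\Delta=1$, and $\epsilon=k^{-2}$. By (25), $\varphi(x-z)/q(x)>c/s$. Since $\nu(\{z\})=s$,
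$$\tau_{\mu,\nu}(c/s)\ge c'w,\qquad w/\sqrt s\ge\sqrt{\epsilon R^{d-m\omega}}\to\infty.$$
Thus (T) fails. If $\alpha=\infty$, then also $\Sigma(s)\ge w$, so (C) fails. This proves sharpness in Part (i).

In the remaining cases we will have $\Delta\to\infty$ and $\log(1/s)=o(\Delta^2)$. Then (25) gives $h_s(z)\ge c\Delta^2$. The block's contribution to $\mathbb E[1\wedge\sqrt s\,h_s(X)]$ is thus at least
$$cw(1\wedge\sqrt s\,\Delta^2)\ge cs\Big(1\wedge\sqrt{\epsilon R^{d-m\omega}\Delta^{4-d}}\Big).\tag{26}$$

*Case 2: $m\omega<4$.* Take $R=\Delta=4^k$ and $\epsilon=k^{-2}$. Then (26) is at least $cs$, so (G1) fails.

*Case 3: $m\omega=d=4$.* Put $R_k=4^{3^k}$. For each $k$, take $2^k$ blocks with
$$R=R_k4^{-j},\qquad \Delta=R_k2^{-jm},\qquad \epsilon=4^{-k},\qquad 0\le j<2^k.$$
The values of $R$ are distinct, $\sqrt{R_k}\le\Delta\le R$, and the $\epsilon$'s are summable. Since $m/\zeta+4=2m$, all blocks with the same $k$ have the same $s=4^{-k}R_k^{4-2m}$. By (26), together they contribute at least $2^k\cdot cs\,2^{-k}=cs$. Again (G1) fails.

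**Part (iii):** By (12), $\mathsf D(p\|q)<\infty$ and $a\in L^2(\mu)$. Part (i) gives (C).

Let $R,t\ge1$. If $\|x\|\le R$ and $\varphi(x-y)>tq(x)$, then (12) forces $\|y\|\le CR$. Partition $B(0,CR)$ into $O(R^{2d})$ cells of diameter at most $1/R$. The cell $Q$ containing such a $y$ satisfies $q(x)\ge c\nu(Q)\varphi(x-y)$, so $\nu(Q)\le C/t$. Let $E$ be the union of all cells of mass at most $C/t$. Then
$$\tau_{\mu,\nu}(t)\le F(R)+\int_Eb\,d\nu\le F(R)+C(R^{2d}/t)^\zeta.$$
Taking $R$ to be a small positive power of $t$ gives $\tau_{\mu,\nu}(t)=O(t^{-1/2-\delta})$ for some $\delta>0$. This proves (T), and (22) proves (G1). ∎

## VI. Concluding Remarks

We characterized the populations for which the four limit theorems of [1] for Gaussian-smoothed KL divergence hold. Gaps in the second sample impose a condition that has no one-sample counterpart. They cause the failure of the two-sample null limit under finite $\chi^2$ information, and the fourth-moment threshold under the alternative.

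The sufficient conditions allow any dependence within pairs, while the two-sample converses assume independence. We have not identified the limits that may arise, after different centering and scaling, when the conditions fail. We also leave open the two-sample problem for $\chi^2$ divergence, where the term corresponding to $\Lambda_n$ is quadratic in the first sample.

## Appendix: Proof of Lemma 1

**Part (i):** The law of $T'$ stochastically dominates that of $T$, so equal finite means force equal laws. Hence $\mathbb E[\arctan(T_n+R_n)-\arctan T_n]\to0$. The integrand is nonnegative, and is bounded away from zero on $\{|T_n|\le y,\ R_n>\epsilon\}$. Tightness of $T_n$ gives the claim.

**Part (ii):** We may assume $\int g\,d\eta=1$. The variable $T=\int g\mathbf 1\{\xi\ge g\}d\eta$ lies in $[0,1]$ and has mean at least $c$. Thus $\mathbb P(T\ge c/2)\ge c/2$, while $\int\xi\,d\eta\ge T$.

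**Part (iii):** The functionals $f\mapsto\int f^2((|f|/r)\wedge1)d\eta$ are continuous on $L^2(\eta)$ and decrease to zero as $r\to\infty$. By Dini's theorem, the convergence is uniform on compact sets. The sequence $r_nw_n$ is tight, which proves the claim. ∎
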